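\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\title{Data, Incentives, and Total Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liang and Madsen show that data about an agent's type lowers average effort in a career concerns model, while data about a shock to his outcome raises it. We give a short proof. The slope of the market's forecast is a posterior covariance between two increasing functions of the type, and conditioning on a covariate that ranks types by likelihood ratio lowers this covariance on average. The argument covers affiliated and strongly homoskedastic covariates at once. It uses no theory of multivariate affiliation and needs no differentiability assumption.
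\end{abstract}

\section{Introduction}

Employers, lenders, and platforms can now base their forecasts on personal characteristics that were once hidden from them. Such data changes how much a person's performance matters for his reputation, and so how hard he works. \citet{LM} determine the direction of this change in the career concerns model of \citet{Holmstrom}. Their main theorem states that, under log-concavity and an affiliation condition, measuring an \emph{attribute} (a predictor of the agent's type) lowers average effort, whereas measuring a \emph{circumstance} (a predictor of a transient shock) raises it.\footnote{Numbered references to their paper follow the arXiv version dated September 1, 2022.}

In this paper we derive that theorem from the law of total covariance. We hold the outcome fixed throughout. The shock is then a decreasing function of the type, so the derivative of the shock's log-density, which we call its \emph{score}, is an increasing function of the type. The slope of the market's forecast is the posterior covariance between the type and this score. Measuring an attribute removes the part of the covariance that lies between groups of agents. That part is nonnegative, because a group with higher types also has higher scores.

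Theorem \ref{thm:aff} is the main theorem of Liang and Madsen, with their differentiability assumption removed. Theorem \ref{thm:sh}, their result for strongly homoskedastic covariates, follows from the same inequality. For completeness we include their welfare result as Theorem \ref{thm:welfare}. We also prove two refinements that they mention in footnotes without proof, concerning strictness and bounded supports.

We know of two earlier routes to the main theorem. Liang and Madsen show that the type, the covariate, and the outcome are jointly affiliated. By conditioning and marginalizing they obtain two facts: (i) the forecast rises with the covariate, and (ii) the covariate rises stochastically with the outcome. They then compare forecasts at two outcomes and pass to a limit. The closest antecedent of our argument is \citet[Proposition 2.2 and Section 5]{DJT}, who write incentives as a covariance between the type and the effort score of the \emph{observed} data. The idea of signing the effect of an extra signal through a covariance conditional on the outcome is theirs. In the additive model this route also passes through (i) and (ii), and it requires further regularity to exchange derivatives and expectations.\footnote{See their Example 5.3 and the discussion in Section 3.1 of \citet{LM}. \citet[Lemma 3]{Yildirim} makes a comparison of this kind for peer outputs, again from two separate monotonicity conditions.}

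Our simplification is to use the score of the \emph{unobserved} shock. Fact (ii) then need not be established, and the total positivity theory behind it drops out. All that remains is the observation behind (i): a likelihood ratio between two priors is unchanged by Bayesian updating on a common signal. Apart from one differentiation of Bayes' rule, every step in the proof of Theorem \ref{thm:aff} is a line of algebra or an application of Chebyshev's covariance inequality.

The individual tools are standard. The covariance formula for the slope of a posterior mean goes back, for Gaussian noise, to \citet{HN}. The bounds on that slope are a case of the monotonicity theorem of \citet{Efron}; see \citet{SW} and, for a differentiable version proved through the monotone score, \citet[Proposition D.3]{HMS}. That likelihood ratio dominance orders expectations is familiar from \citet{Milgrom}. From Liang and Madsen we take the recentering of a homoskedastic attribute and the use of the fact that the type and shock forecasts add up to the outcome.

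Section \ref{sec:model} sets out the model, Section \ref{sec:results} states the results and explains the argument, Section \ref{sec:ext} gives extensions, and Section \ref{sec:conc} concludes. Complete proofs are in the Appendix. The proof of the main theorem consists of Appendices \ref{app:prelim}--\ref{app:aff}.

\section{Model}\label{sec:model}

The model is that of \citet{LM}.

\subsection{Effort and Welfare}

An agent with unknown type $\theta$ privately chooses effort $e\ge 0$ and produces the outcome $e+\theta+\eps$, where $\eps$ is a shock. His payoff is $\beta$ times the market's posterior expectation of $\theta$, less $(1-\beta)e^2/2$, where $\beta\in(0,1)$ is the reputation weight. The market subtracts its conjecture of effort from the outcome, so in equilibrium it observes $Y\equiv\theta+\eps$ and forecasts
\[m(y)\equiv\E(\theta\mid Y=y).\]
An agent who exceeds the conjecture by $h$ expects the reward $\E[m(Y+h)]$. Like Liang and Madsen, we take the first-order approach to be valid. Equilibrium effort is then $\lambda\cdot MV$, where $\lambda\equiv\beta/(1-\beta)$ and
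\[MV\equiv\E[m'(Y)]\]
is the marginal value of effort. Aggregate welfare is $\E(\theta+e-e^2/2)$.

\subsection{Data and Beliefs}

The type and shock decompose as
\[\theta=\theta_1+\eta,\qquad \eps=\eps_1+\delta,\]
where $\theta_1$ is a one-to-one function of an attribute $a_1$, and $\eps_1$ is a one-to-one function of a circumstance $c_1$. The pair $(a_1,\eta)$ is independent of the pair $(c_1,\delta)$. Each of the residuals $\eta$ and $\delta$ includes an independent noise term with full support on $\mathbb{R}$.

\begin{assumption}[Log-concavity]\label{ass:lc}
The variables $\theta$ and $\eps$ have log-concave densities, as do $\eta\mid a_1$ and $\delta\mid c_1$ for each realization of the covariate.
\end{assumption}

By full support, all of these densities are positive everywhere. Liang and Madsen also assume that forecasts have bounded derivatives in the outcome. Lemma \ref{lem:slope} shows that this is automatic.

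A measured covariate $X\in\{a_1,c_1\}$ is seen by both sides before effort is chosen. The forecast becomes $m(y,x)\equiv\E(\theta\mid Y=y,X=x)$, and effort becomes $\lambda\cdot MV_+$, where
\[MV_+\equiv\E[\partial_y m(Y,X)\mid X].\]
Average effort in the population is $\lambda\cdot\E(MV_+)$.

\section{Main Results}\label{sec:results}

\subsection{The Average Effect of a Measurement}

The main theorem concerns covariates whose high realizations are good news about the residual.

\begin{definition}[Affiliation]
Let $q(\cdot\mid x)$ be the density of $\eta$ given $\theta_1=x$. The attribute is \emph{Affiliated} if $q(w\mid x')/q(w\mid x)$ is nondecreasing in $w$ whenever $x<x'$. The circumstance is \emph{Affiliated} if the same holds for $\delta$ given $\eps_1$.
\end{definition}

\begin{theorem}\label{thm:aff}
Under Assumption \ref{ass:lc}, average effort weakly falls when an Affiliated attribute is measured, and weakly rises when an Affiliated circumstance is measured.
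\end{theorem}

To see why, let $X$ be the attribute and fix an outcome $y$. Write $\E_y$ and $\Cov_y$ for moments conditional on $Y=y$. Let $g$ be the density of the shock, and define its score by
\[S\equiv(\log g)'(y-\theta),\]
using right derivatives. Since $\log g$ is concave, $S$ is a nondecreasing function of $\theta$. Differentiating Bayes' rule gives
\begin{equation}\label{eq:slopes}
m'(y)=\Cov_y(\theta,S),\qquad \partial_y m(y,X)=\Cov_y(\theta,S\mid X).
\end{equation}
The same $S$ appears in both formulas, because an attribute does not change the distribution of the shock. The law of total covariance now reads
\begin{equation}\label{eq:total}
m'(y)=\E_y[\partial_y m(y,X)]+\Cov_y\big(\E_y(\theta\mid X),\,\E_y(S\mid X)\big).
\end{equation}
The last term is the incentive lost through measurement. If the shock is $N(0,\sigma^2)$, then $S=(\theta-y)/\sigma^2$ and this term is proportional to a variance. For other shocks it is still nonnegative, provided the attribute ranks types in the following sense.

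\begin{definition}[Ordered covariates]
Let $p(\cdot\mid x)$ be the density of $\theta$ given $a_1=x$. The attribute is \emph{Ordered} if, for any two realizations $x$ and $x'$, the ratio $p(t\mid x')/p(t\mid x)$ is monotone in $t$. The circumstance is \emph{Ordered} if the same holds for $\eps$ given $c_1$.
\end{definition}

The direction of monotonicity may depend on the pair of realizations. The ranking survives conditioning on the outcome, so any two groups of agents are ranked in the same way by their mean type and by their mean score.

\begin{proposition}\label{prop:key}
Under Assumption \ref{ass:lc}, $\E(MV_+)\le MV$ for an Ordered attribute, and $\E(MV_+)\ge MV$ for an Ordered circumstance.
\end{proposition}

Theorem \ref{thm:aff} follows because Affiliated covariates are Ordered.

\subsection{Uniform Effects}

A second class of covariates shifts the residual without changing its shape.

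\begin{definition}[Strong Homoskedasticity]
The attribute is \emph{Strongly Homoskedastic} if $\eta-\E(\eta\mid a_1)$ and $a_1$ are independent. The circumstance is \emph{Strongly Homoskedastic} if $\delta-\E(\delta\mid c_1)$ and $c_1$ are independent.
\end{definition}

\begin{theorem}\label{thm:sh}
Under Assumption \ref{ass:lc}, measuring a Strongly Homoskedastic covariate changes the effort of all agents by a common amount. This amount is nonpositive for an attribute and nonnegative for a circumstance.
\end{theorem}

Here the conditional densities are translates of one log-concave density. Such a family is Ordered, so Proposition \ref{prop:key} applies directly. Translation does not affect incentives, so all agents respond alike.

\subsection{Welfare}

The welfare effect depends only on the first two moments of $MV_+$. Our proof of the next result is the calculation of Liang and Madsen in condensed form.

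\begin{theorem}\label{thm:welfare}
Let Assumption \ref{ass:lc} hold.
\begin{enumerate}
\item[(a)] If $\E(MV_+)\le MV$, there is a $\beta^*\in(0,1]$ such that measurement strictly raises welfare exactly when $\beta>\beta^*$. We have $\beta^*<1$ if and only if $\E(MV_+^2)<MV^2$.
\item[(b)] If $\E(MV_+)\ge MV$, there is a $\beta_*\in[0,1)$ such that measurement strictly raises welfare exactly when $\beta<\beta_*$. We have $\beta_*>0$ if and only if $\E(MV_+)>MV$.
\end{enumerate}
\end{theorem}

\section{Extensions}\label{sec:ext}

\subsection{General Baselines}

Suppose some attributes and circumstances have already been measured, and condition on their values. All attributes are jointly independent of all circumstances, so the type side and the shock side remain independent. The components already measured become constants. Theorems \ref{thm:aff} and \ref{thm:sh} therefore apply within each subpopulation in which their hypotheses hold conditionally.\footnote{The proofs for an attribute make no use of the assumption on $\delta\mid c_1$, and those for a circumstance make no use of the assumption on $\eta\mid a_1$.} This gives the general-baseline versions of the two theorems in Appendix B of \citet{LM}.

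\subsection{Strict Effects}

Identity \eqref{eq:total} also shows when a measurement has no effect.

\begin{proposition}\label{prop:strict}
The inequalities of Proposition \ref{prop:key} are strict unless the attribute is independent of $\theta$ (respectively, the circumstance is independent of $\eps$).
\end{proposition}

For an Affiliated attribute, $\E(\theta\mid\theta_1=x)=x+\E(\eta\mid\theta_1=x)$ is strictly increasing, so the effect is strict whenever $\theta_1$ is nondegenerate. For a Strongly Homoskedastic attribute, it is strict exactly when $\E(\theta\mid a_1)$ is nondegenerate. The same statements hold for circumstances.

\subsection{Bounded Supports}

Full support is a maintained hypothesis of the model, but it can be dropped. When densities may vanish, Affiliation means that $q(w'\mid x')q(w\mid x)\ge q(w\mid x')q(w'\mid x)$ for $x<x'$ and $w<w'$.

\begin{proposition}\label{prop:support}
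Let Assumption \ref{ass:lc} hold without full support. Each forecast is Lipschitz on the interval where the corresponding outcome density is positive, so $MV$ and $MV_+$ are well defined. Theorems \ref{thm:aff}--\ref{thm:welfare} remain true.
\end{proposition}

\section{Conclusion}\label{sec:conc}

In the Gaussian career concerns model, data about the type weakens incentives because it reduces posterior variance. The same reasoning works for log-concave shocks once the variance is replaced by the covariance between the type and the score of the shock. Conditioning reduces a variance on average, but it need not reduce a covariance. Affiliation and Strong Homoskedasticity are two ways of ensuring that it does.

\appendix

\section{Proofs}

\subsection{Preliminaries: The Slope of the Forecast}\label{app:prelim}

If $U$, $V$, and $UV$ are integrable and $(U',V')$ is an independent copy of $(U,V)$, then
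\begin{equation}\label{eq:cheb}
2\Cov(U,V)=\E[(U-U')(V-V')].
\end{equation}
In particular, two nondecreasing functions of one random variable have nonnegative covariance. This is Chebyshev's inequality.

\begin{lemma}\label{lem:slope}
Let $\theta$ and $\eps$ be independent, with positive log-concave densities $p$ and $g$. Then for every $y$, the variables $\theta$, $S$, and $\theta S$ are integrable given $Y=y$, and
\[m'(y)=\Cov_y(\theta,S)\in[0,1].\]
\end{lemma}

\begin{proof}
By Bayes' rule,
\[m(y)=\frac{\int t\,p(t)\,g(y-t)\,dt}{\int p(t)\,g(y-t)\,dt}.\]
A log-concave density is bounded and decays at least exponentially, so $p(t)$ and $t\,p(t)$ are bounded. The density $g$ is locally Lipschitz and unimodal, so $\int|g'|=2\max g<\infty$. Both integrals may therefore be differentiated under the integral sign, and the resulting integrals converge absolutely.\footnote{For bounded $\varphi$, Fubini's theorem shows that $\varphi*g$ is an indefinite integral of $\varphi*g'$. The latter is continuous, being the convolution of a bounded function with an integrable one.} Since $g'=(\log g)'\,g$, the quotient rule gives
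\[m'(y)=\E_y(\theta S)-\E_y(\theta)\,\E_y(S).\]
This is nonnegative by Chebyshev's inequality. Exchanging the roles of $\theta$ and $\eps$ shows that the shock forecast $y-m(y)$ also has nonnegative slope, so $m'(y)\le1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}\label{app:key}

Let $X=a_1$ be Ordered, and fix $y$. The shock is independent of $(X,\theta)$, so Lemma \ref{lem:slope} applies to $p$ and to each $p(\cdot\mid x)$ with the same $g$. This gives \eqref{eq:slopes}. Define
\[A(x)\equiv\E_y(\theta\mid X=x),\qquad B(x)\equiv\E_y(S\mid X=x).\]
The second formula in \eqref{eq:slopes} says that $A(X)B(X)=\E_y(\theta S\mid X)-\partial_y m(y,X)$, and both terms on the right are integrable by the lemma. Applying $\E_y$ and subtracting $\E_y(\theta)\,\E_y(S)$ gives \eqref{eq:total}:
\[\Cov_y\big(A(X),B(X)\big)=m'(y)-\E_y[\partial_y m(y,X)].\]

Take any two realizations, labeled so that $p(t\mid x')/p(t\mid x)$ is nondecreasing. The corresponding posterior densities of $\theta$ are proportional to $p(t\mid x')g(y-t)$ and $p(t\mid x)g(y-t)$. The factor $g(y-t)$ cancels, so their ratio $r(t)$ is also nondecreasing. Since $\E_y(r(\theta)\mid X=x)=1$, Chebyshev's inequality gives
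\begin{equation}\label{eq:AB}
\begin{aligned}
A(x')-A(x)&=\Cov_y(\theta,\,r(\theta)\mid X=x)\ge0,\\
B(x')-B(x)&=\Cov_y(S,\,r(\theta)\mid X=x)\ge0.
\end{aligned}
\end{equation}
Thus the increments of $A$ and $B$ never have opposite signs, and \eqref{eq:cheb} gives $\Cov_y(A(X),B(X))\ge0$. Hence $m'(y)\ge\E_y[\partial_y m(y,X)]$ for every $y$. Averaging over $Y$ yields $MV\ge\E(MV_+)$.

If $X=c_1$ is Ordered, apply this result with the roles of $\theta$ and $\eps$ exchanged. The shock forecasts are $y-m(y)$ and $y-m(y,x)$, so the conclusion reads $1-MV\ge1-\E(MV_+)$. \qed

\subsection{Proof of Theorem \ref{thm:aff}}\label{app:aff}

By Proposition \ref{prop:key} and symmetry, it suffices to show that an Affiliated attribute is Ordered. Index its realizations by the value $x$ of $\theta_1$, so that $p(t\mid x)=q(t-x\mid x)$. For $x<x'$,
\[\frac{p(t\mid x')}{p(t\mid x)}=\frac{q(t-x'\mid x')}{q(t-x'\mid x)}\cdot\frac{q(t-x'\mid x)}{q(t-x\mid x)}.\]
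The first factor is nondecreasing in $t$ by Affiliation. The second is nondecreasing in $t$ because $\log q(\cdot\mid x)$ is concave. \qed

\subsection{Proof of Theorem \ref{thm:sh}}

Write $\theta=\kappa(a_1)+R$, where $\kappa(x)\equiv\E(\theta\mid a_1=x)$. Then $R=\eta-\E(\eta\mid a_1)$ is independent of $a_1$ and has a positive log-concave density $\rho$, so $p(t\mid x)=\rho(t-\kappa(x))$. The ratio of two translates of $\rho$ is monotone, so the attribute is Ordered and $\E(MV_+)\le MV$.

Let $m_R(z)\equiv\E(R\mid R+\eps=z)$. Then $m(y,x)=\kappa(x)+m_R(y-\kappa(x))$, so $MV_+=\E[m_R'(R+\eps)]$ is a constant. For a circumstance, exchange the roles of $\theta$ and $\eps$ as in Appendix \ref{app:key}. \qed

\subsection{Proof of Theorem \ref{thm:welfare}}

Let $D_1\equiv\E(MV_+)-MV$ and $D_2\equiv\E(MV_+^2)-MV^2$. Measurement changes welfare by $\lambda D_1-\lambda^2D_2/2$, which is positive exactly when $\lambda D_2<2D_1$. Also
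\[D_2=\Var(MV_+)+D_1\cdot\big(\E(MV_+)+MV\big).\]
As $MV\ge0$, it follows that $D_1=0$ implies $D_2\ge0$, and that $D_1>0$ implies $D_2>0$.

In part (a), $D_1\le0$. If $D_2\ge0$, welfare never rises and $\beta^*=1$. If $D_2<0$, then $D_1<0$, and welfare rises exactly when $\lambda>2D_1/D_2>0$. In part (b), $D_1\ge0$. If $D_1=0$, welfare never rises and $\beta_*=0$. If $D_1>0$, welfare rises exactly when $\lambda<2D_1/D_2$, a positive and finite bound. Finally, $\beta\mapsto\lambda$ is an increasing bijection from $(0,1)$ to $(0,\infty)$. \qed

\subsection{Proof of Proposition \ref{prop:strict}}

By symmetry, consider an attribute $X$ that is not independent of $\theta$. With positive probability, two independent draws of $X$ induce different densities $p(\cdot\mid x)$. This remains true given $Y=y$, since the posterior of $X$ has a positive density with respect to its prior. For such a pair, $r$ is nonconstant. So is $S$, because $\log g$ cannot be affine.

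Two nonconstant nondecreasing functions of a variable with full support have strictly positive covariance: the product in \eqref{eq:cheb} is positive when one draw is high enough and the other low enough. Both inequalities in \eqref{eq:AB} are therefore strict for such a pair. By \eqref{eq:cheb}, the last term of \eqref{eq:total} is positive for every $y$. \qed

\subsection{Proof of Proposition \ref{prop:support}}

Add independent $N(0,\sigma^2)$ variables to $\eta$ and $\delta$, and mark the perturbed objects with a subscript $\sigma$. The perturbed model has full support. It inherits Strong Homoskedasticity, and it inherits Assumption \ref{ass:lc} because convolutions of log-concave densities are log-concave \citep{Prekopa}. It also inherits Affiliation, by the composition formula of \citet{Karlin}: if $\phi$ is the $N(0,\sigma^2)$ density, $x<x'$, and $v<v'$, then
\begin{align*}
&q_\sigma(v'\mid x')q_\sigma(v\mid x)-q_\sigma(v\mid x')q_\sigma(v'\mid x)\\
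&\quad=\iint_{w<w'}\big[q(w'\mid x')q(w\mid x)-q(w\mid x')q(w'\mid x)\big]\\
&\qquad\qquad\times\big[\phi(v'-w')\phi(v-w)-\phi(v-w')\phi(v'-w)\big]\,dw\,dw',
\end{align*}
and both brackets are nonnegative. So Theorems \ref{thm:aff} and \ref{thm:sh} apply for each $\sigma>0$.

Now let $\sigma\to0$. For any log-concave densities $p$ and $g$, we have $p_\sigma\to p$, $tp_\sigma\to tp$, and $g_\sigma\to g$ in $L^1$. For $\varphi=p$ or $\varphi=tp$, with $\varphi_\sigma=p_\sigma$ or $tp_\sigma$ respectively,
\[\|\varphi_\sigma*g_\sigma-\varphi*g\|_\infty\le\|\varphi_\sigma-\varphi\|_1\|g\|_\infty+\|\varphi\|_\infty\|g_\sigma-g\|_1\to0.\]
Hence $m_\sigma\to m$ pointwise on the open interval $I$ where $f\equiv p*g$ is positive. Since $0\le m_\sigma'\le1$, the limit $m$ is nondecreasing and Lipschitz on $I$, and $\int_Jm_\sigma'\to\int_Jm'$ for each compact interval $J\subset I$. Approximating $f$ in $L^1$ by step functions gives $\int fm_\sigma'\to\int fm'$. As $f_\sigma\to f$ in $L^1$, we conclude that $MV_\sigma\to MV$.

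The same argument gives $MV_{+,\sigma}\to MV_+$ for each realization of the covariate, and these quantities lie in $[0,1]$. The weak inequalities between averages pass to the limit by bounded convergence, and a limit of constants is constant. This proves Theorems \ref{thm:aff} and \ref{thm:sh}. The proof of Theorem \ref{thm:welfare} is unchanged. \qed

\end{document}
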